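\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[Weakly LUR renormings of non-Schur spaces]
{Weakly LUR renormings of non-Schur spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Draga and Kania proved that the separable Banach spaces without the Schur
property are precisely those which can be renormed to be G\^ateaux smooth
and weakly locally uniformly rotund without being midpoint locally
uniformly rotund. We give a short proof which treats real and complex
scalars together and quotes no renorming theorem. The norm is a quotient
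norm of $X\oplus_2\ell_1$, where $\ell_1$ carries one explicit norm,
independent of $X$. Rotundity and smoothness each pass to the quotient by a
one-line inequality. The same formula gives the approximation and
non-separable versions of the theorem.
\end{abstract}
\maketitle

\section{Introduction}

A weakly locally uniformly rotund (wLUR) norm can fail to be locally
uniformly rotund (LUR) only along a sequence which converges weakly but not
in norm. The space $\ell_1$ has no such sequences. For its weak-star
topology, however, an example of the corresponding phenomenon is easy to
write down. In this note we show that any normalised weakly null sequence
in a Banach space $X$ carries that one example over to $X$.

Smith \cite[Example~2]{Smith} found a wLUR norm on $\ell_2$ which is not
LUR, and Draga \cite[Theorem~1]{Draga} found one on each
infinite-dimensional space with separable dual. For real spaces in this
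class, De Bernardi, Preti, and Somaglia \cite[Theorem~3.4]{DBPS} made the
norm Fr\'echet smooth and weakly uniformly rotund, yet not midpoint locally
uniformly rotund (MLUR). Draga and Kania \cite[Theorem~1]{DK} then settled
the separable case as follows.

\begin{maintheorem}[Draga--Kania]\label{thm:main}
For a separable Banach space $X$ over $\mathbb R$ or $\mathbb C$, these
three conditions are equivalent:
\begin{enumerate}
\item the Schur property fails in $X$;
\item some equivalent norm on $X$ is wLUR but not LUR;
\item some equivalent norm on $X$ is G\^ateaux smooth and wLUR but not
MLUR.
\end{enumerate}
\end{maintheorem}

The proof in \cite{DK} starts from a smooth LUR norm, supplied by the
theorems of Kadec \cite{Kadec} and Asplund \cite{Asplund} and, for complex
scalars, by an averaging lemma. It adds a weakly compact set to the unit
ball. This destroys rotundity, which is then repaired by means of a norming
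sequence of functionals. Weak convergence is recovered through the
Eberlein--\v Smulian theorem, and smoothness through an analysis of the
supporting functionals of the enlarged ball.

We use instead a single operation which never loses rotundity or
smoothness. It gives the following statement, which contains
\cite[Theorem~2]{DK}; there $X$ is separable and $p$ is LUR.

\begin{maintheorem}\label{thm:approximation}
Suppose that a real or complex Banach space $X$ fails the Schur property
and has an equivalent wLUR norm $p$. Given $\eta>0$, there is a norm $N$ on
$X$ which is wLUR but not MLUR, and
\[
 N\leqslant p\leqslant(1+\eta)N.
\]
The norm $N$ is G\^ateaux smooth if $p$ is, and Fr\'echet smooth if $p$ is.
\end{maintheorem}

The norm is
\[
 N(x)^2=\min_{a\in\ell_1}\Bigl\{
 p\Bigl(x-\varepsilon\sum_{j}a_jz_j\Bigr)^2+\rho(a)^2\Bigr\},
\]
where $(z_j)$ is weakly null and $\rho$ is the fixed norm \eqref{eq:rho}.
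The new point is that the term responsible for rotundity acts on the
coefficients $a_j$, inside the minimum. The hypothesis in the definition of
wLUR then forces the minimising coefficients to converge weak-star, so we
need no functionals separating the points of $X$ and no extraction of
weakly convergent subsequences. With $\ell_2$ in place of $\ell_1$, the same
operation also produces the initial norm $p$. Thus Theorem~\ref{thm:main}
rests on nothing deeper than the Hahn--Banach and Banach--Alaoglu theorems.

Several ingredients are borrowed. The choice of $(z_j)$, the associated
operator on $\ell_1$, and the form of the vectors which violate MLUR come
from \cite{DK}. The norm $\rho$ is modelled on the norm in \cite{Draga}.
Quadratic infimal convolution is a classical tool, going back to
\cite{Asplund}, and is used in \cite[Lemma~3.2]{DBPS} to obtain a smooth
ball with a flat face; our estimate \eqref{eq:flat} is of the same kind as
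the one there. Lemma~\ref{lem:start} is the Kadec--Asplund theorem, and we
prove it by Godefroy's transfer method; see \cite[Chapter~II]{DGZ}.

Since Theorem~\ref{thm:approximation} does not assume separability, no
second construction is needed for \cite[Theorem~3]{DK}.

\begin{maintheorem}[Draga--Kania]\label{thm:general}
A real or complex Banach space can be renormed to be wLUR but not MLUR
precisely when it has an equivalent LUR norm and is not a Schur space.
\end{maintheorem}

As in \cite{DK}, the necessity here depends on the theorem of Molt\'o,
Orihuela, Troyanski, and Valdivia \cite{MOTV} that a real Banach space with
a wLUR norm has an equivalent LUR norm. That theorem is used nowhere else.

\section{Preliminaries}

Throughout, $(X,\|\cdot\|)$ is a real or complex Banach space, and
derivatives are taken over the reals. Recall that $X$ has the \emph{Schur
property} if its weakly null sequences are norm null. Let $p$ be an
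equivalent norm with unit sphere $S_p$. It is \emph{LUR} (\emph{wLUR}) if
$x_n\to x$ in norm (weakly) whenever $x_n,x\in S_p$ and $p(x_n+x)\to2$. It
is \emph{MLUR} if $x_n^+-x_n^-\to0$ whenever $x_n^\pm,x\in S_p$ and
$x_n^++x_n^-\to2x$. In the latter situation
$p(x_n^++x)+p(x_n^-+x)\to4$, so LUR implies MLUR. The norm is
\emph{G\^ateaux} (\emph{Fr\'echet}) \emph{smooth} if it is differentiable
in that sense away from the origin.

We measure rotundity and smoothness by the usual quantities
\begin{align*}
 \Delta_p(x,x')&=2p(x)^2+2p(x')^2-p(x+x')^2
       \geqslant\bigl(p(x)-p(x')\bigr)^2,\\
 \Gamma_p(x,h)&=p(x+h)^2+p(x-h)^2-2p(x)^2\geqslant0.
\end{align*}
Both are linear in $p^2$. For a Hilbert norm they equal $p(x-x')^2$ and
$2p(h)^2$, respectively. The definitions will be used in the following
standard forms; see \cite[Chapters~I and~II]{DGZ} for background.
\begin{itemize}
\item[(R)] $p$ is LUR (wLUR) if and only if, for all $x_n,x\in X$, the
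condition $\Delta_p(x_n,x)\to0$ implies $x_n\to x$ in norm (weakly).
\item[(M)] If $p$ is MLUR, $u\neq0$, and $p(u\pm v_n)\to p(u)$, then
$v_n\to0$.
\item[(S)] $p$ is G\^ateaux smooth if and only if $\Gamma_p(x,th)=o(t)$ as
$t\downarrow0$, for all $x,h\in X$. It is Fr\'echet smooth if and only if,
for each $x$, this holds uniformly in $\|h\|\leqslant1$.
\end{itemize}
The condition $\Delta_p(x_n,x)\to0$ says that $p(x_n)\to p(x)$ and
$p(x_n+x)\to2p(x)$, so (R), like (M), is obtained by normalising the
vectors. Statement (S) is the symmetric-difference test for
differentiability of the continuous convex function $p^2$.

\section{Infimal convolution along an operator}

\begin{lemma}\label{lem:quotient}
Let $p$ be an equivalent norm on $X$, let $\rho$ be an equivalent weak-star
lower semicontinuous norm on a dual Banach space $E$, and let
$A\colon(E,\rho)\to(X,p)$ be a bounded operator which is weak-star-to-weak
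continuous. Then the minimum in
\begin{equation}\label{eq:N}
 N(x)^2=\min\{p(y)^2+\rho(a)^2:\ x=y+Aa,\ y\in X,\ a\in E\}
\end{equation}
is attained, and $N$ is a norm with $N\leqslant p\leqslant(1+\|A\|)N$.
Call a decomposition \emph{optimal} if it attains the minimum. If $x=y+Aa$
and $x'=y'+Aa'$ are optimal, then
\begin{align}
 \Delta_N(x,x')&\geqslant\Delta_p(y,y')+\Delta_\rho(a,a'),
   \label{eq:rotund}\\
 \Gamma_N(x,h+Ab)&\leqslant\Gamma_p(y,h)+\Gamma_\rho(a,b)
   \qquad(h\in X,\ b\in E).\label{eq:smooth}
\end{align}
\end{lemma}
\begin{proof}
The function $a\mapsto p(x-Aa)^2+\rho(a)^2$ is weak-star lower
semicontinuous and has bounded sublevel sets, so it attains its minimum by
the Banach--Alaoglu theorem. Thus $N$ is the quotient norm induced by the
surjection $(y,a)\mapsto y+Aa$ of $(X,p)\oplus_2(E,\rho)$ onto $X$. Taking
$a=0$ gives $N\leqslant p$, and $p(y+Aa)\leqslant p(y)+\|A\|\rho(a)$ gives
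the other bound. For \eqref{eq:rotund} and \eqref{eq:smooth}, bound
$N(x+x')^2$ and $N(x\pm(h+Ab))^2$ from above using the decompositions
\[
 x+x'=(y+y')+A(a+a'),\qquad x\pm(h+Ab)=(y\pm h)+A(a\pm b).\qedhere
\]
\end{proof}

The next lemma is classical. We include a proof because it follows quickly
from Lemma~\ref{lem:quotient}, over either scalar field.

\begin{lemma}\label{lem:start}
If $X$ is separable, then it has an equivalent G\^ateaux smooth LUR norm.
\end{lemma}
\begin{proof}
Let $(d_j)$ be dense in the unit ball of $X$. The operator
$T\colon\ell_2\to X$, $Tb=\sum_j2^{-j}b_jd_j$, is bounded and has dense
range. As $\ell_2$ is reflexive, Lemma~\ref{lem:quotient} applies to each
$kT$ and gives equivalent norms $p_k,p\leqslant\|\cdot\|$ defined by
\[
 p_k(x)^2=\min\{\|y\|^2+\|a\|_2^2:\ x=y+kTa\},\qquad
 p^2=\sum_{k\geqslant1}2^{-k}p_k^2.
\]
Since $p_k(x)^2\leqslant\|x-Tb\|^2+\|b\|_2^2/k^2$ for every $b\in\ell_2$,
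we have $p_k(x)\to0$ for each $x$.

Let $\Delta_p(x_n,x)\to0$. Fix $k$, and take decompositions $x_n=y_n+kTa^n$
and $x=y+kTa$ which are optimal for $p_k$. Since
$\Delta_{p_k}(x_n,x)\to0$, inequality \eqref{eq:rotund} gives
$\|y_n\|\to\|y\|$ and $\|a^n-a\|_2\to0$. Hence
$\limsup_n\|x_n-x\|\leqslant2\|y\|\leqslant2p_k(x)$. Letting $k\to\infty$
shows that $p$ is LUR.

By \eqref{eq:smooth} with $h=0$, we have
$\Gamma_{p_k}(x,tTb)\leqslant2t^2\|b\|_2^2$ for all $k$, and so
$\Gamma_p(x,tTb)\leqslant2t^2\|b\|_2^2$. For any $h\in X$ and
$b\in\ell_2$, the triangle inequality now yields
\[
 \limsup_{t\downarrow0}\frac{\Gamma_p(x,th)}{t}\leqslant4p(x)\,p(h-Tb).
\]
The range of $T$ is dense, so $p$ is G\^ateaux smooth by (S).
\end{proof}

\section{The renorming and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:approximation}]
On $\ell_1=c_0^*$, with unit vectors $e_1,e_2,\ldots$, define the norm
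\begin{equation}\label{eq:rho}
 \rho(a)^2=\frac12\max\Bigl\{|a_1|,\sum_{j\geqslant2}|a_j|\Bigr\}^2
           +\sum_{j\geqslant1}2^{-j}|a_j|^2.
\end{equation}
It satisfies $\frac13\|a\|_1\leqslant\rho(a)\leqslant\|a\|_1$, and it is
weak-star lower semicontinuous because
$\rho(a)=\sup_m\rho(a_1,\ldots,a_m,0,0,\ldots)$. Moreover,
\begin{equation}\label{eq:values}
 |a_1|\leqslant\rho(a),\qquad\rho(e_1)=1,\qquad
 \rho(e_1\pm e_n)^2=1+2^{-n}\quad(n\geqslant2).
\end{equation}

Pick $z_1\in S_p$ and $f\in X^*$ with $|f|\leqslant p$ and $f(z_1)=1$. Let
$(w_n)$ be weakly null but not norm null. The vectors
$w_n-f(w_n)z_1\in\ker f$ have the same two properties, so normalising a
suitable subsequence gives a weakly null sequence $z_2,z_3,\ldots$ in
$S_p\cap\ker f$. Put $\varepsilon=\eta/3$ and
\[
 A\colon(\ell_1,\rho)\to(X,p),\qquad
 Aa=\varepsilon\sum_{j\geqslant1}a_jz_j.
\]
Then $\|A\|\leqslant\eta$, and $A$ is weak-star-to-weak continuous because
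$(g(z_j))_j\in c_0$ for each $g\in X^*$. Let $N$ be the norm \eqref{eq:N},
so that $N\leqslant p\leqslant(1+\eta)N$.

\smallskip
\emph{Smoothness.} If $x=y+Aa$ is optimal, then \eqref{eq:smooth} with
$b=0$ gives $\Gamma_N(x,th)\leqslant\Gamma_p(y,th)$. By (S), either kind of
smoothness passes from $p$ to $N$.

\smallskip
\emph{$N$ is wLUR.} Let $\Delta_N(x_n,x)\to0$, and take optimal
decompositions $x_n=y_n+Aa^n$ and $x=y+Aa$. By \eqref{eq:rotund} and
\eqref{eq:rho},
\begin{equation}\label{eq:key}
 \Delta_p(y_n,y)+\sum_{j\geqslant1}2^{-j}|a^n_j-a_j|^2
 \leqslant\Delta_N(x_n,x)\longrightarrow0.
\end{equation}
Since $p$ is wLUR, $y_n\to y$ weakly. The sequence $(a^n)$ is bounded, as
$\rho(a^n)\leqslant N(x_n)\to N(x)$, and it converges to $a$
coordinatewise, hence weak-star. Therefore $Aa^n\to Aa$ weakly, and so
$x_n\to x$ weakly.

\smallskip
\emph{$N$ is not MLUR.} Put $c=1+\varepsilon^2$. If $x=y+Aa$ is optimal,
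then \eqref{eq:values} and the Cauchy--Schwarz inequality give
\[
 |f(x)|=|f(y)+\varepsilon a_1|\leqslant p(y)+\varepsilon\rho(a)
 \leqslant\sqrt c\,N(x).
\]
Thus $N^2\geqslant c$ on the hyperplane $\{f=c\}$. This hyperplane contains
the vectors
\[
 cz_1=z_1+A(\varepsilon e_1),\qquad
 cz_1\pm\varepsilon^2z_n=z_1+A(\varepsilon e_1\pm\varepsilon e_n)
 \quad(n\geqslant2).
\]
Inserting these decompositions into \eqref{eq:N} and using
\eqref{eq:values}, we obtain
\begin{equation}\label{eq:flat}
 N(cz_1)^2=c\leqslant N(cz_1\pm\varepsilon^2z_n)^2
 \leqslant c+2^{-n}\varepsilon^2.
\end{equation}
As $p(z_n)=1$ for all $n$, it follows from (M) that $N$ is not MLUR.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (1)$\Rightarrow$(3), apply Theorem~\ref{thm:approximation} to the norm
from Lemma~\ref{lem:start}. A norm which is not MLUR is not LUR, whence
(3)$\Rightarrow$(2). A sequence witnessing that a wLUR norm is not LUR
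converges weakly but not in norm, whence (2)$\Rightarrow$(1).
\end{proof}

The density result of \cite{DK} also follows, and separability is not
needed for it.

\begin{corollary}\label{cor:density}
Suppose that $X$ fails the Schur property and has an equivalent wLUR norm.
Given an equivalent norm $r$ and $\tau>0$, there is a wLUR, non-MLUR norm
$N$ with $(1+\tau)^{-1}r\leqslant N\leqslant(1+\tau)r$.
\end{corollary}
\begin{proof}
Take an equivalent wLUR norm $s\leqslant r$ and put $p^2=r^2+\tau s^2$.
Then $r\leqslant p\leqslant(1+\tau)r$, and $p$ is wLUR by (R), since
$\Delta_p\geqslant\tau\Delta_s$. Now use Theorem~\ref{thm:approximation}
with $\eta=\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Sufficiency is a special case of Theorem~\ref{thm:approximation}. For
necessity we follow \cite{DK}. The Schur property fails as in the proof of
Theorem~\ref{thm:main}, and \cite{MOTV} provides an equivalent LUR norm $r$
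on the underlying real space. If the scalars are complex, define an
equivalent complex norm by $p(x)^2=\int_0^{2\pi}r(e^{it}x)^2\,dt$. When
$\Delta_p(x_n,x)\to0$, Fatou's lemma gives a $t$ with
$\liminf_n\Delta_r(e^{it}x_n,e^{it}x)=0$, so a subsequence of $(x_n)$
converges to $x$. The same reasoning applies to every subsequence of
$(x_n)$. Hence $x_n\to x$, and $p$ is LUR.
\end{proof}

\begin{remark}
The construction preserves weak uniform rotundity too. A norm $p$ has this
property when $y_n-y_n'\to0$ weakly for all bounded sequences with
$\Delta_p(y_n,y_n')\to0$. To see that $N$ then has it, repeat the argument
at \eqref{eq:key} with a second bounded sequence $(x_n')$, optimally
decomposed, in place of the fixed vector $x$.
\end{remark}

\end{document}
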